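# Planar orthogonal polynomials with point charges in arbitrary position off the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the strong asymptotics, in the whole plane, of the polynomials orthogonal with respect to $e^{-n|z|^2}\prod_a|z-a|^{2c_a}$, for every finite set of charges disjoint from the unit circle. For several charges this was known only for generic configurations in the punctured unit disk. The answer is an explicit finite sum over polygonal paths. We also show that in non-generic position the zeros need not have a limiting distribution.

## 1. Introduction

Let $A\subset\mathbb C$ be finite, with real exponents $c_a>-1$, $c_a\ne0$. Let $p_n$ be the monic orthogonal polynomial of degree $n$ for the measure $\omega\,dm$, where

$$\omega(z)=e^{-n|z|^2}\prod_{a\in A}|z-a|^{2c_a},\qquad dm=\frac{dx\,dy}{\pi}.$$

We exclude the trivial case $A\subset\{0\}$. We write $\mathbb D$ and $\mathbb T$ for the unit disk and circle.

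**Previous results.** One charge, inside or outside the disk, is treated in [2, 3]. A charge on $\mathbb T$ leads to Painlevé IV [4].

For several charges, the best result I know is that of Lee and Yang [1]. They obtain global and local strong asymptotics when $A\subset\mathbb D\setminus\{0\}$ is *generic*: each charge borders exactly two of the regions cut out by their multiple Szegő curve, and no region is empty. They leave aside non-generic configurations, charges outside the disk, and a charge at the origin.

The general theory of Hedenmalm and Wennman [5] describes planar orthogonal polynomials near and outside the boundary of the droplet, which here is $\mathbb T$. It does not reach the zeros. Later work concerns multiple orthogonality [6], charges of strength proportional to $n$ [7, 8], one charge for truncated unitary matrices [9], and Fisher–Hartwig asymptotics of partition functions [10].

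**What is new.** We assume only that $A\cap\mathbb T=\emptyset$.

1. Theorem 1 gives strong asymptotics at every point of the plane. Any number of charges may lie inside and outside the disk, one may lie at the origin, and no genericity is required.
2. It includes the local behaviour at a charge whose region is empty, for which [1] expected a new type of formula. This is a superposition of Mittag-Leffler functions.
3. Corollary 2 gives the limiting zero distribution for every configuration, provided the exponents avoid finitely many hyperplanes.
4. Proposition 3 gives three charges in $\mathbb D\setminus\{0\}$ for which no limiting zero distribution exists. It was expected in [1] that a charge bordering three regions changes only the local formula. In fact it changes the global one too.

The configuration is fixed as $n\to\infty$. Charges on $\mathbb T$ are not treated.

**Method.** We use no matrix Riemann–Hilbert problem. We construct a reproducing kernel for $\omega$ as a convergent multiple-scattering series and pair it with the Cauchy transform of $\bar p_n\omega$. The series is inspired by Šťovíček's expansions for Aharonov–Bohm solenoids [11]. Miña-Díaz [12] represents Bergman polynomials by contour integrals of a reproducing kernel. The cuts $B_{xy}$, the function $f_c$ and the idea of chains of charges come from [1].

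## 2. Results

Put $A_{\rm in}=A\cap\mathbb D$ and $A_{\rm out}=A\setminus\mathbb D$, and set $c_x=0$ for $x\notin A$. Let $a^*=a$ on $A_{\rm in}$ and $a^*=1/\bar a$ on $A_{\rm out}$. Powers are principal, with argument in $(-\pi,\pi]$. The letters $C$ and $\eta$ denote large and small positive constants independent of $n$. Define

$$D(z)=\prod_{a\in A}\Big(1-\frac{a^*}{z}\Big)^{c_a},\qquad \kappa=\prod_{b\in A_{\rm out}}|b|^{2c_b},$$

$$\Pi(x,y)=e^{nx\bar y}\prod_{a\in A\setminus\{x,y\}}\big((x-a)\overline{(y-a)}\big)^{-c_a}.$$

We need three special functions:

$$E_c(\zeta)=\sum_{j\ge0}\frac{\zeta^j}{\Gamma(j+c+1)},\qquad f_c(\zeta)=\zeta^{-c}e^\zeta-E_c(\zeta),\qquad P_c(\xi)=\frac1{i\sqrt{2\pi}}\int \frac{e^{s^2/2}\,ds}{(\xi-s)^{c}}.$$

The last integral runs upward along a vertical line to the left of $\xi$. In the notation of [14, §§8.11, 12.5], $f_c(\zeta)=\zeta^{-c}e^\zeta\Gamma(c,\zeta)/\Gamma(c)$ and $P_c(\xi)=e^{\xi^2/4}U(c-\frac12,\xi)$. We use the standard facts

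$$f_c(\zeta)=\frac1{\Gamma(c)\zeta}+O(\zeta^{-2}),\qquad P_c(0)=\frac{\sqrt\pi\,2^{-c/2}}{\Gamma(\frac{1+c}2)},\qquad P_{c-1}=\xi P_c+cP_{c+1}.\tag{2.1}$$

The first holds for $|\zeta|$ bounded below, and remains valid under continuation to $|\arg\zeta|\le5\pi/4$.

**Sources.** The set of *sources* of a point $x\in\mathbb D$ is

$$\Sigma(x)=\{1/\bar x\}\cup\{b\in A_{\rm out}:|xb|<1\},$$

where $1/\bar x$ is omitted if $x=0$. For $b\in\Sigma(x)$ and $c=c_b$, put

$$\sigma(x,b)=\frac{\kappa\, e^{-n}\,\bar b^{-n}\,\overline{D(b)}}{(|b|^2-x\bar b)^{c}}\times\begin{cases}n^{c/2}P_c(0),&b=1/\bar x,\\[2pt] \sqrt{2\pi}\,n^{c-1/2}(1-x\bar b)^{c-1}/\Gamma(c),&b\ne1/\bar x.\end{cases}$$

**Paths.** A *path from* $z\in\mathbb D$ is a sequence $\gamma=(x_0,\dots,x_{k+1})$ of distinct points, $k\ge0$, with $x_0=z$, $x_1,\dots,x_k\in A_{\rm in}$ and $x_{k+1}\in\Sigma(x_k)$. Its contribution is

$$T_\gamma=\sigma(x_k,x_{k+1})\prod_{i=0}^k\Pi(x_i,x_{i+1})\prod_{i=1}^k\frac{-n^{c_{x_i}}f_{c_{x_i}}(\zeta_i)}{\Pi(x_i,x_i)},\tag{2.2}$$

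where $\zeta_i=n(x_{i-1}-x_i)\overline{(x_{i+1}-x_i)}$. Let $\widehat T_\gamma$ be $|T_\gamma|$ with each $|f_{c_{x_i}}(\zeta_i)|$ replaced by $1/|\zeta_i|$. If $1/\bar z\notin A$, the direct path gives $T_{(z,1/\bar z)}=z^n/D(z)$.

Put

$$d(x,y)=\tfrac12|x-y|^2,\qquad R(x)=\tfrac12(|x|^2-1)-\log|x|\ \ge0.$$

The *cost* of $\gamma$ is $\sum_{i=0}^k d(x_i,x_{i+1})-R(x_{k+1})$. The exponential growth rate of $T_\gamma$ is $\frac12(|z|^2-1)$ minus this cost. Let $M(z)$ be the least cost, and call the paths attaining it *optimal*. Set $\Phi(z)=\frac12(|z|^2-1)-M(z)$.

Sorting paths by their first step shows that $\Phi(z)$ is the maximum of

$$\log|z|,\qquad \operatorname{Re}(\bar bz)-1-\log|b|\ \ (b\in A_{\rm out},\,|zb|<1),\qquad \Phi(a)+\operatorname{Re}\bar a(z-a)\ \ (a\in A_{\rm in}).\tag{2.3}$$

On $|zb|=1$ the entry of $b$ is at most $\log|z|$. Hence $\Phi$ is continuous and subharmonic. Near $\mathbb T$ it equals $\log|z|$, because the direct path costs $R(z)\to0$ and all other costs stay bounded away from zero (see Lemma 7(i)). We put $\Phi=\log|z|$ outside $\mathbb D$.

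Finally, let $\varepsilon_n=1/n$, unless $b^*\in A_{\rm in}$ for some $b\in A_{\rm out}$, in which case $\varepsilon_n=n^{-1/2}$.

**Theorem 1.** *Assume $A\cap\mathbb T=\emptyset$. For $b\in A_{\rm out}$, let $U_b$ be any sufficiently small fixed open disk centred at $b^*$.*

**(a)** *There is $\rho<1$ such that, uniformly for $|z|\ge\rho$,*

$$p_n(z)=\frac{z^n}{D(z)}\big(1+O(1/n)\big).$$

*If $A_{\rm out}=\emptyset$, the relative error is $O(e^{-\eta n})$. It is then also $O(e^{-\eta n})$ on compact sets of points $z\in\mathbb D\setminus A$ whose only optimal path is the direct one.*

**(b)** *Uniformly for $z$ in a compact subset of $\mathbb D\setminus\bigcup_bU_b$ with $\operatorname{dist}(z,A_{\rm in})\ge1/n$,*

$$p_n(z)=\sum_\gamma T_\gamma+O\Big(\varepsilon_n\sum_\gamma\widehat T_\gamma+e^{n(\Phi(z)-\eta)}\Big),\tag{2.4}$$

*where $\gamma$ runs over the paths from $z$.*

**(c)** *Let $z\in U_b$ and $\operatorname{dist}(z,A_{\rm in})\ge1/n$. Put $c=c_b$ and $\xi=\sqrt n\,\beta(\bar bz)$, where $\beta(y)=\sqrt{2(y-1-\log y)}$ is the branch with $\beta(y)\sim y-1$. Then (2.4) holds uniformly after the paths $(z,1/\bar z)$ and $(z,b)$ are removed from both sums and the following is added:*

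$$T_{(z,1/\bar z)}\,\xi^{c-1}P_{c-1}(\xi)+T_{(z,b)}\,\frac{\Gamma(c+1)}{\sqrt{2\pi}}(-\xi)^{-c}e^{-\xi^2/2}P_{c+1}(\xi)$$

$$+\,O\Big(n^{c/2-1}|z|^n|z-b^*|^{-c_{b^*}}\big(|P_c(\xi)|+n^{-1/2}|P_{c-1}(\xi)|\big)\Big).$$

*Here $T_{(z,b)}$ is given by (2.2) also when $|zb|\ge1$. The apparent poles at $\xi=0$ cancel.*

**(d)** *For $a\in A_{\rm in}$, uniformly for bounded $u$,*

$$p_n\Big(a+\frac un\Big)=n^{c_a}e^{\bar au}\sum_{\gamma\text{ optimal from }a}T_\gamma\Big[E_{c_a}\big(u\,\overline{(x_1-a)}\big)+O(\varepsilon_n)\Big].$$

The first assertion of (a) is of the type known from [5]; we prove it because our weight is singular. In the generic setting of [1], $\Phi$ is their function $\Phi^L$, and the optimal path from a charge is unique and is their chain. Theorem 1 then gives their global and local asymptotics.

For $a\in A_{\rm in}$, define

$$Q_n(a)=\sum_\gamma \frac{T_\gamma}{\overline{x_1-a}},\qquad \widehat Q_n(a)=\sum_\gamma|T_\gamma|,$$

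with both sums over the optimal paths from $a$.

**Corollary 2.** *Locally uniformly on the set where the entry of $a$ is the only maximal one in (2.3),*

$$p_n(z)=-\frac{n^{c_a-1}}{\Gamma(c_a)}\,\frac{\Pi(z,a)}{(z-a)\Pi(a,a)}\Big(Q_n(a)+O\big(\varepsilon_n\widehat Q_n(a)\big)\Big).\tag{2.5}$$

*The normalized zero counting measures of $p_n$ converge weakly to $\frac1{2\pi}\Delta\Phi$ along every sequence on which $|Q_n(a)|\ge\eta\widehat Q_n(a)$ for all $a\in A_{\rm in}$.*

*In particular, the full sequence converges if each inner charge has a unique optimal path. It also converges, for every configuration, if $(c_a)$ lies outside a finite union of hyperplanes depending only on $|A|$.*

**Proposition 3.** *Let $A=\{a,\bar a,x\}$ with $a=\frac12e^{i\pi/6}$ and all exponents equal to $1$. If $x>0$ is a sufficiently small rational multiple of $\pi$, the normalized zero counting measures of $p_n$ do not converge.*

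## 3. The exterior region

Let $c_*=\sum_{a\in A_{\rm in}}c_a$ and

$$S(z)=\prod_{a\in A_{\rm in}}(1-a/z)^{c_a}\prod_{b\in A_{\rm out}}(1-z/b)^{c_b}.$$

Then $\omega=\kappa|S|^2|z|^{2c_*}e^{-n|z|^2}$, and $|S|=|D|$ on $\mathbb T$. Fix $\theta>0$ such that $S^{\pm1}$ and $D^{\pm1}$ are holomorphic on $|\log|z||\le10\theta$.

On the annulus $X=\{|\log|z||\le\theta\}$, define the probability measure

$$d\mu=Z^{-1}\kappa|z|^{2n+2c_*}e^{-n|z|^2}dm.$$

Its normalizing constant satisfies

$$Z=\kappa\,\frac{\Gamma(n+c_*+1)}{n^{n+c_*+1}}\big(1+O(e^{-\eta n})\big),\qquad nZ=\kappa\sqrt{2\pi n}\,e^{-n}\big(1+O(1/n)\big).\tag{3.1}$$

Fix a small $\alpha>0$. By Laplace's method, the moments $\lambda_k=\int|z|^{2k}d\mu$ satisfy

$$\eta\le\lambda_k\le e^{2\theta|k|},\qquad \lambda_k=1+O(k^2/n)\ \ (|k|\le2\sqrt n),\qquad \lambda_{-k}\ge\eta e^{\eta k}\ \ (k\ge\alpha n).$$

For the last bound, use $\mu(|z|\le e^{-s})\ge\eta e^{-Cns^2}$ with a small fixed $s$.

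**Proof of Theorem 1(a) for $|z|\ge\rho$.** Write $F=p_nS/z^n=\sum F_kz^k$. Since $\|p_n\|\le\|z^n\|$ in $L^2(\omega\,dm)$, we have

$$\|F\|_\mu^2=\sum\lambda_k|F_k|^2\le C.$$

For $\alpha$ small and $1\le j\le2\alpha n$, we have $\int_{X^c}|z|^{2(n-j)}\omega\,dm\le Ze^{-\eta n}$. Orthogonality and Cauchy–Schwarz therefore give $\langle F,Sz^{-j}\rangle_\mu=O(e^{-\eta n})$.

Let $[\cdot]_-$ denote the part of a Laurent series with negative powers. The Laurent coefficients of $g=1/S$ and of $g=1/D$ are $O(e^{-10\theta|j|})$. Expanding and discarding the powers below $-2\alpha n$, we get for both functions

$$\langle F,S\,[z^{-k}g]_-\rangle_\mu=O(e^{-\eta n}),\qquad1\le k\le\alpha n.\tag{3.2}$$

We claim that $|F_k|\le Ce^{-\eta|k|}$ for all $k$.

- For $1\le k\le\alpha n$, we have $z^{-k}-S[z^{-k}/S]_-=O(e^{-10\theta k})$ on $X$. So (3.2) gives $\lambda_{-k}F_{-k}=O(e^{-\eta k})$.
- For $k>\alpha n$, use $|F_{-k}|\le C\lambda_{-k}^{-1/2}$.
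- The function $F/S=p_n/z^n$ contains only nonpositive powers, and its $L^2(\mathbb T)$ norm is bounded. Multiplying by $S$ gives $F_k=O(e^{-10\theta k})$ for $k\ge0$.

Now write $FD/S=p_nD/z^n=1+\sum_{k\ge1}d_kz^{-k}$. By the claim, $|d_k|\le Ce^{-\eta k}$.

Put $q=z^{-k}S/D=\sum q_jz^j$, so that $|q_j|\le Ce^{-10\theta|j+k|}$. Since $|S|=|D|$ on $\mathbb T$, we have $d_k=\sum F_j\bar q_j$. Subtracting (3.2) with $g=1/D$ gives, for $k\le\sqrt n$,

$$d_k=\sum_j(1-\lambda_j)F_j\bar q_j+O(e^{-\eta n})=O(e^{-\eta k}/n).$$

Here we split the sum at $|j|=2\sqrt n$ and used the bounds on $\lambda_j$. For $k>\sqrt n$ the same estimate, with a smaller $\eta$, follows from $|d_k|\le Ce^{-\eta k}$. Summing over $k$ proves the formula.

If $A_{\rm out}=\emptyset$, then $S=D$, and (3.2) reads $\lambda_{-k}d_k=O(e^{-\eta n})$. Together with $|d_k|\le Ce^{-\eta k}$, this gives the exponentially small error. ∎

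Next consider the Cauchy transform

$$v(w)=\int\frac{\overline{p_n(s)}\,\omega(s)}{w-s}\,dm(s),\qquad \bar\partial v=\bar p_n\omega.$$

**Lemma 4.** *Let $w$ be bounded, with $|w|\ge1$ and $\operatorname{dist}(w,A)\ge1/n$. Then $|v(w)|\le n^Ce^{-n}|w|^{-n}$. If moreover $|w|\ge r$ for a fixed $r>1$, then*

$$v(w)=Zw^{-n-1}\big(D_n(w)+O(e^{-\eta n})\big),$$

*where $D_n$ is holomorphic in $|w|>r$ and $D_n=D+O(1/n)$. If $A_{\rm out}=\emptyset$, one may take $D_n=D$.*

*Proof.* By orthogonality,

$$w^nv(w)=\int\frac{s^n\,\overline{p_n(s)}\,\omega(s)}{w-s}\,dm(s).$$

The region $|s|\le\rho$ contributes $O(Ze^{-\eta n})$ by Cauchy–Schwarz. Elsewhere, part (a) gives $|s^n\bar p_n\omega|\le Ce^{-n-2nR(s)}\prod|s-a|^{2c_a}$. This proves the first bound.

For $|w|\ge r$, the same estimates let us restrict the integral to a thin fixed annulus around $\mathbb T$, with error $O(Ze^{-\eta n})$. What remains is the holomorphic function $Z\int\bar FS\,(w-s)^{-1}d\mu$.

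Now $F=S/D+O(1/n)$, and $|S|^2/\bar D=D$ on $\mathbb T$. The $\mu$-integral of a smooth function differs from its mean over $\mathbb T$ by $O(1/n)$. The mean of $D(s)/(w-s)$ is $D(w)/w$, which proves the formula.

If $A_{\rm out}=\emptyset$, then $\bar FS=D+O(e^{-\eta n})$, and that mean is the same on every circle in the annulus. ∎

## 4. An exact reproducing kernel

Fix a base point $o\in\mathbb D$, which may or may not be a charge. Put $J=A\cup\{o\}$, and let $|z-o|\le\delta$ with $\delta$ small.

To separate collinear points, choose a diffeomorphism $\chi$ of the plane such that no three points of $\chi^{-1}(J)$ are collinear. We take $\chi$ equal to the identity outside a compact set, and as $C^1$-close to the identity as we wish. A *ray* is the $\chi$-image of a half-line.

For distinct $x,y\in J$, let $B_{xy}$ be the part of the ray from $x$ through $y$ that starts at $y$. General position gives two facts:

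- $B_{xy}$ has positive distance from every $B_{x'x}$, every $B_{yy'}$, and every $B_{xy'}$ with $y'\ne y$.
- If two different cuts meet outside $J$, their index pairs are disjoint.

For $x\in J$, let $\psi_x(w)=\Pi(w,x)/\Pi(x,x)$ near $x$, continued to the simply connected domain $\mathbb C\setminus\bigcup_yB_{xy}$. Then

$$|\psi_x(w)|^2\omega(w)=\Pi(x,x)^{-1}|w-x|^{2c_x}e^{-n|w-x|^2}.\tag{4.1}$$

Within distance $3/n$ of $B_{xy}$,

$$\Big|\frac{\psi_x(s)}{\psi_y(s)}\Big|\le C|s-y|^{-c_y}\exp n\Big(\tfrac12|y|^2-\tfrac12|x|^2-d(x,y)-\eta|s-y|\Big),\tag{4.2}$$

with $\eta$ independent of $\chi$. Indeed, the exponent of the quotient is $n\bar x(y-x)-n\overline{(y-x)}(s-y)$, and along the cut $s-y$ points almost in the direction of $y-x$.

Define the scattering operator

$$\mathcal C_{xy}g(w)=\frac1{2\pi i}\oint\frac{\psi_x(s)g(s)}{\psi_y(s)}\,\frac{ds}{s-w},\qquad w\notin B_{xy}.$$

The contour is a thin counterclockwise loop around $B_{xy}$ that leaves $w$ outside. Enlarging the loop past $w$ shows that

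$$\mathcal C_{xy}g+\psi_xg/\psi_y\ \text{ extends holomorphically across }B_{xy},\text{ including }y.\tag{4.3}$$

We start from the kernel for a single charge at $o$:

$$G(w)=n^{c_o+1}\,\Pi(o,z)\,E_{c_o}\big(n(w-o)\overline{(z-o)}\big).$$

A *walk* is a sequence $\pi=(y_0,\dots,y_k)$ in $J$ with $y_0=o$ and consecutive terms distinct. Its cost is $d(\pi)=\sum d(y_{i-1},y_i)$. Let $\ell_x$ be the least cost of a walk ending at $x$. Put

$$g_\pi=\mathcal C_{y_{k-1}y_k}\cdots\mathcal C_{y_0y_1}G,\qquad K_\pi=\psi_{y_k}g_\pi,$$

$$g_x=\sum_{\pi\text{ ending at }x}g_\pi,\qquad K_x=\psi_xg_x,\qquad K=\sum_{x\in J}K_x.$$

Write $\vartheta_y(w)=1+|w-y|^{-\max(c_y,0)}$.

**Lemma 5.** *For large $n$ and $k\ge1$,*

$$|g_\pi(w)|\le n^{Ck}\,\frac{\vartheta_{y_k}(w)}{1+|w|}\,\exp n\big(\tfrac12|o|^2+\tfrac12|y_k|^2-d(\pi)+C\delta\big).\tag{4.4}$$

*The series converge, $K$ is entire, and*

$$|K_x(w)|\le n^C\prod_{y\in J}\vartheta_y(w)\,\exp n\big(\tfrac12|o|^2+\tfrac12|w|^2-\ell_x-d(x,w)+C\delta(1+|w|)\big).\tag{4.5}$$

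*Proof.* From $|E_c(\zeta)|\le Ce^{2|\zeta|}$ we get $|G(s)|\le n^Ce^{n|o|^2+Cn\delta(1+|s|)}$. For small $\delta$, the decay in (4.2) absorbs this growth in $s$.

If $\operatorname{dist}(w,B_{xy})\ge2/n$, evaluate $\mathcal C_{xy}$ on the loop at distance $1/n$ from the cut. Otherwise use the loop at distance $3/n$ and subtract the residue at $w$. In both cases $|s-w|^{-1}\le Cn(1+|s|)/(1+|w|)$. Induction with (4.2) now gives (4.4).

Each step of a walk costs at least a fixed positive amount, and there are at most $|J|^k$ walks with $k$ steps. So the series converge geometrically, and (4.5) follows. Moreover,

$$g_y=\mathbf 1_{y=o}\,G+\sum_{x\ne y}\mathcal C_{xy}g_x.$$

By (4.3), $K$ is holomorphic near each $y\in J$, and $K_x+K_y$ is holomorphic across $B_{xy}\setminus\{y\}$. The other $K_{x'}$ do not jump on $B_{xy}$, and crossing cuts involve disjoint pairs. Hence $K$ is entire. ∎

**Lemma 6.** *For every polynomial $q$, $\int K\bar q\,\omega\,dm=\overline{q(z)}$.*

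*Proof.* Here $n$ is fixed. Define

$$Y_x[g](w)=\omega(w)\psi_x(w)\int_w^\infty\Big(\frac{s-x}{w-x}\Big)^{c_x}e^{-n(s-w)\overline{(w-x)}}g(s)\,ds,$$

integrating along the ray from $x$ through $w$. When this ray meets no other charge, we can rewrite this as

$$Y_x[g](w)=\int_w^\infty\psi_x(s)g(s)\,\omega(s,w)\,ds,\qquad \omega(s,w)=e^{-ns\bar w}\prod_a(s-a)^{c_a}\overline{(w-a)^{c_a}},\tag{4.6}$$

where $\omega(s,w)$ is continued from $\omega(w,w)=\omega(w)$. The integrand is antiholomorphic in $w$, so $\partial Y_x[g]=-\psi_xg\,\omega$ off the cuts.

Let $\Delta$ be a small fixed disk about $o$, of radius much larger than $\delta$. Put

$$Y=\sum_xY_x[g_x-\mathbf 1_{x=o}G]+\mathbf 1_{\mathbb C\setminus\Delta}\,Y_o[G].$$

On the rays, $\operatorname{Re}\,(s-w)\overline{(w-x)}\ge\frac12|s-w||w-x|$. Hence all these integrals converge, and $Y$ has Gaussian decay. By (4.4), near $y\in J$ we have

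$$Y=O\big(|w-y|^{c_y}+|\log|w-y||\big)=o(|w-y|^{-1}).$$

The function $Y$ has no jump on $B_{xy}$. Only the terms indexed by $x$ and $y$ could jump there. For $w\in B_{xy}$, their integration paths coincide with the rest of $B_{xy}$. By (4.6), their total jump is the integral of the jump of $K_x+K_y$ against $\omega(s,w)$, which is zero. Omitting $\psi_oG$ for $w\in\Delta$ changes nothing, since no cut of $\psi_o$ meets $\Delta$.

Stokes' theorem applied to $Y\bar q$ now gives

$$\int K\bar q\,\omega\,dm=\int_\Delta\psi_oG\,\bar q\,\omega\,dm-\frac1{2\pi i}\oint_{\partial\Delta}Y_o[G]\,\bar q\,d\bar w.$$

Write $q=\psi_o\varphi$ near $\overline\Delta$, and $u=w-o$. By (4.1), the right side is a continuous antilinear functional of $\varphi|_{\overline\Delta}$ involving only the one-charge weight $|u|^{2c_o}e^{-n|u|^2}$. For $\varphi=u^j$, Stokes' theorem outside $\Delta$ for that weight shows that the functional equals

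$$\Pi(o,o)^{-1}\int_{\mathbb C}G\,\bar u^j|u|^{2c_o}e^{-n|u|^2}dm=\overline{\psi_o(z)(z-o)^j}.$$

Summing the Taylor series of $\varphi$ completes the proof. ∎

## 5. The geometry of optimal paths

Put $M=M(o)$ and

$$h_x(w)=d(x,w)-R(w)=\tfrac12(1+|x|^2)-\operatorname{Re}(\bar xw)+\log|w|.$$

Assign a radius to each $x\in J$. Let $r_x=1/|x|$ if $0<|x|<1$, and $r_x=1$ if $|x|>1$. If $0\in J$, let $r_0$ exceed all the other radii and all $|a|$, with $\log r_0>M$.

Call a pair $(x,b)$ *tight* if it is the last edge of an optimal path from $o$. In the next lemma, half-lines and cuts are straight.

**Lemma 7.**

*(i) Let $|x|<1$. On $1\le|w|\le1/|x|$, the function $h_x$ is positive. Its derivative along half-lines from $x$ is positive for $1\le|w|<1/|x|$. On $|w|=1/|x|$, its unique minimum is $h_x(1/\bar x)=R(x)$.*

*(ii) For $b\in A_{\rm out}$ we have $\ell_b>M$. For $x\in J\cap\mathbb D$ and $b\in\Sigma(x)$ we have $\ell_x+h_x(b)\ge M$, with equality exactly for tight pairs. The optimal paths ending in a tight pair $(x,b)$ are the least-cost walks to $x$, followed by $b$.*

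*(iii) Let $x,y\in J$ be distinct and not both in $A_{\rm out}$. Let $w\in B_{xy}$, with $|w|$ in the closed interval between $r_x$ and $r_y$. Then $\ell_x+h_x(w)>M$, unless $w=y$ and $(x,y)$ is tight.*

*(iv) No point of $J$ lies in the interior of an edge of an optimal path from $o$.*

*Proof.* (i) We have $h_x(w)\ge\frac12(1+|x|^2)-|x||w|+\log|w|$. The right side increases with $|w|$ in the stated range, starting from $\frac12(1-|x|)^2>0$. The statement about the circle is immediate.

The derivative along a half-line from $x$ is $|w|^{-1}\cos\phi'-|x|\cos\phi$. Here $\phi$ and $\phi'$ are the angles that its direction makes with $x$ and $w$. Since $\phi'\le\phi$ and $\phi'<\pi/2$, the derivative is positive when $|xw|<1$. The case $x=0$ is clear.

(ii) For $|x|<1$ and $b\in A_{\rm out}$, we claim $d(x,b)>\min_{\Sigma(x)}h_x$. If $|xb|<1$, this holds because $R(b)>0$. Otherwise $d(x,b)\ge d(x,1/\bar x)>h_x(1/\bar x)$.

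Given a walk that visits $A_{\rm out}$, stop just before its first visit, erase loops, and append the best source. This produces a strictly cheaper path, so the walk costs more than $M$. The remaining assertions follow from $h_x(b)>0$ and the fact that loops have positive cost.

(iii) There are four cases.

*Case $|x|<1<|y|$.* Then $|y|\le|w|\le r_x$. By (i), $h_x(w)\ge h_x(y)\ge\min_{\Sigma(x)}h_x$. Equality throughout forces $w=y\in\Sigma(x)$. Now apply (ii).

*Case $|y|<1<|x|$.* Then $h_x(w)\ge h_y(w)>0$, and $\ell_x>M$.

*Case $|y|\le|x|<1$.* Then $\operatorname{Re}(\bar xw)\le|x|^2<1$ and $|w|\ge1/|x|$. So $h_x(w)>R(x)$, and (ii) applies.

*Case $|x|<|y|<1$.* Put $t=|yw|\ge1$, so that $|x|\le|y|/t$. By collinearity,

$$d(x,w)=d(x,y)+d(y,w)+|x-y||w-y|.$$

Hence

$$\ell_x+h_x(w)\ge\ell_y+R(y)-(t-1-\log t)+|x-y||w-y|.$$

We have $|x-y|\ge|y|(1-1/t)$ and $|w-y|>(t-1)/|y|$. Therefore

$$|x-y||w-y|>(1-1/t)(t-1)\ge t-1-\log t.$$

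Finally, $\ell_y+R(y)\ge M$ by (ii).

(iv) Inserting an interior point strictly lowers the cost of an edge. By (ii), this settles every edge except the last one, $(x,b)$.

Suppose $y\in J$ is interior to the last edge. Then $b\in B_{xy}\setminus\{y\}$, and (iii) forces $|b|<\min(r_x,r_y)$. Thus $y\in\mathbb D$ and $b\in A_{\rm out}\cap\Sigma(y)$. But then $\ell_y+h_y(b)<M$, contradicting (ii). ∎

## 6. Proof of Theorem 1

By compactness, it suffices to work in a small disk $|z-o|\le\delta$ about each $o\in\mathbb D$. For part (c) we take $o=b^*$, and for part (d) we take $o=a$.

We choose a small $\epsilon>0$ first, then $\chi$ close enough to the identity, and then $\delta$. "Near a point" means in a small fixed disk of radius much larger than $\epsilon$, and $\|\cdot\|$ is the supremum over that disk.

Call a term *negligible* if it is $O(e^{n(\Phi(o)-\eta)})$. For small $\delta$, such a term is $O(e^{n(\Phi(z)-\eta/2)})$.

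### Step 1. Reduction to tight pairs

By Lemma 6, $\overline{p_n(z)}=\int K\,\bar\partial v\,dm$. Since $K$ is entire, the part over $\mathbb D$ equals $\frac1{2\pi i}\oint_{\mathbb T}Kv\,dw$.

Let $\Delta_x$ be the disk $|w|<r_x$, with the disks of radius $1/n$ about the points of $A_{\rm out}$ removed. Apply Stokes' theorem to $K_xv$ on $\Delta_x\setminus\mathbb D$, slit along the cuts of $K_x$, and sum over $x$. This gives

$$\overline{p_n(z)}=\sum_{x\in J}\Big[\int_{\mathbb C\setminus\Delta_x}K_x\bar p_n\omega\,dm+\frac1{2\pi i}\oint_{\partial\Delta_x}K_xv\,dw\Big]+\text{cut integrals}.\tag{6.1}$$

On $B_{xy}$, the jumps of $K_x$ and $K_y$ are opposite. So the cut integral over $B_{xy}$ survives only where $|w|$ lies between $r_x$ and $r_y$. Its integrand is $v$ times the jump of $K_x$, up to sign.

We estimate the integrands using (4.5), Theorem 1(a) and Lemma 4. Apart from powers of $n$, integrable singularities and the factor $e^{Cn\delta(1+|w|)}$, they are bounded by $e^{n(\Phi(o)+M-L)}$, where

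$$L=\ell_x+d(x,w)+R(w)\ \text{ in the area integrals},\qquad L=\ell_x+h_x(w)\ \text{ in the line integrals}.$$

In the area integrals, $L$ grows quadratically and $L\ge M+\eta$:

- For $x\in A_{\rm out}$, and on the removed small disks, this follows from $\ell_b>M$.
- For $0<|x|<1$ and $|w|\ge r_x$, it follows from $d(x,w)\ge d(x,1/\bar x)>h_x(1/\bar x)$.
- For $x=0$, it follows from the choice of $r_0$.

In the line integrals, Lemma 7(i)–(iii) give $L\ge M+\eta$, except on the arcs listed below. These inequalities hold on compact sets, so they survive a small enough perturbation $\chi$. Up to negligible terms, therefore,

$$\overline{p_n(z)}=\sum_{(x,b)\text{ tight}}\frac1{2\pi i}\int_{\Lambda_{x,b}}K_xv\,dw.\tag{6.2}$$

The arc $\Lambda_{x,b}$ lies in $|w-b|\le\epsilon$ and is of one of three types.

- **I.** If $b=1/\bar x\notin A$, it is an arc of the circle $|w|=r_x$.
- **II.** If $|xb|<1$, it is a keyhole around the initial part of $B_{xb}$.
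- **III.** If $b=1/\bar x\in A$, it is an arc of that circle, indented to pass $b$ on the side of the origin.

On these arcs, $L-M$ is bounded below by a negative constant that can be made arbitrarily small by the choice of $\chi$. We may therefore discard any term that gains a fixed factor $e^{-\eta n}$ over our bounds. In particular, we keep in $K_x$ only the least-cost walks, which correspond to optimal paths by Lemma 7(ii). We also replace $v$ by $Zw^{-n-1}D_n$.

### Step 2. The kernel along an optimal path

Let $(y_0,\dots,y_{k+1})$ be an optimal path from $o$, and put $b=y_{k+1}$. By Lemma 7(iv), near $y_{i+1}$ we have $\psi_{y_i}=\Pi(\cdot,y_i)/\Pi(y_i,y_i)$. If a factor is singular at $y_{i+1}$, its cut is moved to $B_{y_iy_{i+1}}$.

Substituting $E_c=\zeta^{-c}e^\zeta-f_c$ in $G$ gives, for $w$ near $y_1$,

$$K_{(o)}(w)=n\,\Pi(w,z)+n\,\Pi(w,o)\,\frac{-n^{c_o}f_{c_o}\big(n(w-o)\overline{(z-o)}\big)}{\Pi(o,o)}\,\Pi(o,z).\tag{6.3}$$

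If $c_o=0$, the second term vanishes. If $c_o\ne0$, assume for now that $|z-o|\ge1/n$. In both terms we use the same continuous determination of $\arg\big((z-o)\overline{(w-o)}\big)$, principal at $w=y_1$. By (2.1), the factor $f_{c_o}$ is $O(1/(n|z-o|))$.

Now let $y=y_{i+1}$ with $i<k$. Suppose that near $y$ the function $K_{(y_0,\dots,y_i)}$ contains a term $\Pi(w,x)F(w)$ with $F$ holomorphic. Here $x=y_i$, or $x=z$ for the first term of (6.3).

We apply $\mathcal C_{y_iy}$ and evaluate near $y_{i+2}$. By (4.2), the part of the loop outside $|s-y|\le\epsilon$ gains a factor $e^{-\eta\epsilon n}$. So does the residue term, if there is one. We discard both.

In the remaining integral, put $\lambda=n(s-y)\overline{(x-y)}$. Then

$$\frac{\Pi(s,x)F(s)}{\psi_y(s)}=\Pi(y,x)\,n^{c_y}\lambda^{-c_y}e^\lambda\big(F(y)+O(\|F\|\,|\lambda|/n)\big).$$

Hankel's formula $\frac1{2\pi i}\oint\lambda^{-c}e^\lambda d\lambda=1/\Gamma(c)$ shows that the resulting term of $K_{(y_0,\dots,y_{i+1})}$ is

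$$\Pi(w,y)\,\frac{-n^{c_y}}{\Gamma(c_y)\,n(w-y)\overline{(x-y)}}\,\frac{\Pi(y,x)}{\Pi(y,y)}\,\big(F(y)+O(\|F\|/n)\big).\tag{6.4}$$

The error term is holomorphic near $y_{i+2}$, because it comes from the truncated loop. So we can iterate. By (2.1), each step produces the conjugate of one vertex factor of (2.2), with relative error $O(1/n)$.

Conjugate (6.2) and put $t=\bar w$ and $c=c_b$. Each term of (6.3) now gives an integral

$$nZ\,\mathcal I,\qquad \mathcal I=\frac1{2\pi i}\int e^{nxt}\,t^{-n-1}(1-t/\bar b)^{-c}F(t)\,dt,\tag{6.5}$$

with $F$ holomorphic near $\bar b$. Here $x=y_k$, except that $x=z$ for the first term of (6.3) when $k=0$. In the variable $t/\bar b$, the contour is oriented upward.

Up to the errors just described, $e^{nxt}(1-t/\bar b)^{-c}F(t)$ equals $\overline{D(\bar t)}$ times the two products in (2.2), with the last vertex replaced by $\bar t$. The factor $(|b|^2-x\bar b)^{-c}$ in $\sigma$ comes from the identity

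$$(x-b)(t-\bar b)=(|b|^2-x\bar b)(1-t/\bar b).$$

### Step 3. The last integral

The endpoints of the contour lie strictly in the valleys of the exponential. We may deform the contour between them.

**Type I.** Here $c=0$, and there is a simple saddle at $t=1/x$. Hence

$$\mathcal I=\frac{(ex)^n}{\sqrt{2\pi n}}\big(F(1/x)+O(\|F\|/n)\big).\tag{6.6}$$

When $x=z$ and $c_o\ne0$, the branch chosen in (6.3) is still principal at the saddle. Indeed, the imaginary part of $(z-o)(t-\bar o)$ has the sign of $\operatorname{Im}(z/o)$ both at $t=1/o$ and at $t=1/z$.

**Type II.** Put $t=\bar b(1+\tau)$. Up to a constant, the exponent is $-n\big((1-x\bar b)\tau+O(\tau^2)\big)$. The cut is a direction of descent by Lemma 7(i). So is $\tau>0$, because $|xb|<1$. Rotating the keyhole to $\tau>0$ and applying Hankel's formula gives

$$\mathcal I=e^{nx\bar b}\,\bar b^{-n}\,\frac{\big(n(1-x\bar b)\big)^{c-1}}{\Gamma(c)}\big(F(\bar b)+O(\|F\|/n)\big).\tag{6.7}$$

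By (3.1), in both types the contribution $nZ\mathcal I$ is $T_\gamma+O(\widehat T_\gamma/n)$.

**Type III.** We use Bleistein's method [13]. Put $\tau=\beta(xt)$, $\beta_0=\beta(x\bar b)$ and $\xi=\sqrt n\,\beta_0$. Then

$$\mathcal I=\frac{(ex)^n}{2\pi i}\int e^{n\tau^2/2}(\beta_0-\tau)^{-c}H(\tau)\,d\tau,$$

where $H$ is holomorphic, $\|H\|\le C\|F\|$, and the contour passes to the left of $\beta_0$. Write

$$H(\tau)=H(\beta_0)+\frac{H(0)-H(\beta_0)}{\beta_0}(\beta_0-\tau)+\tau(\beta_0-\tau)\widetilde H(\tau).$$

The first two terms integrate to multiples of $P_c$ and $P_{c-1}$. Integration by parts turns the third into an integral of the original form, with amplitude

$$H_1=-n^{-1}\big[(\beta_0-\tau)\widetilde H'+(c-1)\widetilde H\big].$$

By Cauchy's estimates, the $j$-th iterate is bounded by $(Cj/n)^j\|H\|$ on a fixed smaller disk. Stop at $j=\lfloor n/(eC)\rfloor$. The remainder and the endpoint terms are negligible, and the iterates with $j\ge1$ sum to $O(\|H\|/n)$. Using the recurrence in (2.1), we obtain, up to negligible terms,

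$$\mathcal I=\frac{(ex)^nn^{c/2}}{\sqrt{2\pi n}}\left[\frac{H(0)P_{c-1}(\xi)-cH(\beta_0)P_{c+1}(\xi)}{\xi}+O\Big(\frac{\|F\|}{n}\Big(|P_c(\xi)|+\frac{|P_{c-1}(\xi)|}{\sqrt n}\Big)\Big)\right].\tag{6.8}$$

Suppose first that $x=y_k=b^*$ is a charge. Then $\beta_0=0$, and the bracket equals $F(\bar b)P_c(0)+O(\|F\|n^{-1/2})$. The contribution is $T_\gamma+O(n^{-1/2}\widehat T_\gamma)$.

Suppose instead that $x=z$, so that $o=b^*$. Apart from the common factor $nZ(ez)^n$, and to leading order in $H$, the terms $T_{(z,1/\bar z)}$ and $T_{(z,b)}$ are the saddle and branch-point expressions

$$\frac{\beta_0^{-c}H(0)}{\sqrt{2\pi n}}\qquad\text{and}\qquad\frac{e^{\xi^2/2}(-n\beta_0)^{c-1}H(\beta_0)}{\Gamma(c)}.$$

Substituting these in (6.8) gives the two multipliers in part (c). The $O(1/n)$ correction to $H$ is holomorphic, so it falls within the error term of (6.8). Since $\|F\|\le C|z-o|^{-c_o}$, this error is the one stated.

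### Step 4. Conclusion

An optimal path $(o,y_1,\dots,b)$ has produced the term of $(z,y_1,\dots,b)$. If $c_o\ne0$, it has also produced the term of $(z,o,y_1,\dots,b)$. For the direct path $(o,1/\bar o)$, the first of these is to be read as $(z,1/\bar z)$, or as the expression in (c) when $o=b^*$.

For small $\delta$, every other path from $z$ costs at least $M+\eta$. To see this, let $z\to o$. The cost then tends to one of the following:

- the cost of a non-optimal path from $o$, possibly with a loop;
- $h_o(b)>R(o)$, where $|ob|=1$ and $b\ne1/\bar o$;
- $+\infty$, for the direct path when $o=0$.

The terms of these paths are negligible and may be added to the sum. If $o=b^*$ and the direct path is not optimal, the expression in (c) is negligible too, since it is $O(n^C|z|^ne^{|\xi|^2})$ with $|\xi|\le C\delta\sqrt n$. This proves (b) and (c).

For (d), take $o=a$ and $z=a+u/n$, and do not split $E_c$. In place of (6.3), use

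$$K_{(o)}(w)=n\,\Pi(w,a)\cdot n^{c_a}\,\overline{\psi_a(z)}\,E_{c_a}\big((w-a)\bar u\big),\qquad\psi_a(z)=e^{\bar au}\big(1+O(1/n)\big).$$

The factor $E_{c_a}$ is holomorphic and bounded near $y_1$. Steps 2 and 3 then give (d).

It remains to prove the last assertion of (a). There, (6.2) has a single term and $D_n=D$. Near $t=1/z$ we have the exact identity

$$\Pi(z,\bar t)\,\overline{D(\bar t)}=\frac{e^{nzt}(zt)^{-c_*}}{D(z)}.$$

Complete the arc to a Hankel contour, at an exponentially small relative cost. By (3.1),

$$p_n(z)=\frac{z^n}{D(z)}\,\frac{Z\,n^{n+c_*+1}}{\Gamma(n+c_*+1)}\big(1+O(e^{-\eta n})\big)=\frac{z^n}{D(z)}\big(1+O(e^{-\eta n})\big).\qquad∎$$

## 7. Zeros

**Proof of Corollary 2.** On the set in question, the optimal paths from $z$ consist of a step to $a$ followed by an optimal path from $a$. So (2.5) follows from Theorem 1, with the disks $U_b$ small enough, and from (2.1).

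The entries of (2.3) are distinct harmonic functions. Hence exactly one of them is maximal at almost every $z\in\mathbb D$. If it is $\log|z|$ or the entry of an outer charge, a single nonzero term dominates (2.4). Otherwise (2.5) applies. Under the stated condition, and using (a) outside $\mathbb D$, we conclude that $\frac1n\log|p_n|\to\Phi$ almost everywhere.

By (a), all zeros lie in $\mathbb D$ for large $n$. Weak convergence of probability measures on $\overline{\mathbb D}$ implies convergence of their logarithmic potentials in $L^1_{\rm loc}$. So every weak limit has potential $\Phi$, and equals $\frac1{2\pi}\Delta\Phi$.

For the last assertion, let $\gamma$ be an optimal path from $a$ ending at $b$. Then $|T_\gamma|\asymp n^{m(\gamma)}e^{n\Phi(a)}$, where

$$m(\gamma)=\sum_{i=1}^k(c_{x_i}-1)+\begin{cases}c_b/2,&b=1/\bar x_k,\\ c_b-\frac12,&b\ne1/\bar x_k.\end{cases}$$

View $m(\gamma)$ as an affine function of the exponents. Its linear part determines the set of charges on $\gamma$. That set determines $\gamma$, because $M(x_i)$ strictly decreases along an optimal path.

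So distinct optimal paths from $a$ have distinct linear parts. Only finitely many such affine functions can occur for a given $|A|$. Off the hyperplanes where two of them agree, one term dominates $Q_n(a)$, and the condition holds for all large $n$. ∎

**Proof of Proposition 3.** We argue directly, without Theorem 1. Put $m=n+3$ and

$$W(z)=(z-a)(z-\bar a)(z-x),\qquad k(z,y)=\sum_{j<m}\frac{(nz\bar y)^j}{j!}.$$

For $|zy|\le\frac14$ we have $k(z,y)=e^{nz\bar y}+O(|ezy|^n)$.

The polynomial $Wp_n-z^m$ has degree less than $m$. For the Gaussian weight, it is orthogonal to all polynomials of degree less than $m$ that vanish on $A$. Using the reflection symmetry of $A$, we conclude that

$$W(z)p_n(z)=z^m-\alpha\,k(z,a)-\bar\alpha\,k(z,\bar a)-\alpha'k(z,x)$$

for some constants $\alpha,\alpha'$.

Vanishing at $x$ gives

$$\alpha'k(x,x)=x^m-2\operatorname{Re}\big(\alpha\,k(x,a)\big).$$

We have $k(a,a)=e^{n/4}+o(1)$ and $|k(a,\bar a)|\le e^{n/8}+1$. So, for small $x$, vanishing at $a$ gives $\alpha=a^me^{-n/4}(1+O(e^{-\eta n}))$.

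Put $\phi=\pi/6-x/4$. The argument of $a^me^{nx\bar a}$ is $n\phi+\pi/2$. Therefore

$$\alpha'=2^{1-m}\,e^{n(x\operatorname{Re}a-x^2-1/4)}\big(\sin n\phi+O(e^{-\eta n})\big).$$

Since $x\operatorname{Re}a-x^2>0$, the other terms are exponentially smaller than this prefactor in a sufficiently small fixed disk about $0$. In that disk,

$$W(z)p_n(z)=-2^{1-m}\,e^{n(xz+x\operatorname{Re}a-x^2-1/4)}\big(\sin n\phi+O(e^{-\eta n})\big).$$

The number $\phi\in(0,\pi/6)$ is a rational multiple of $\pi$. So $\sin n\phi$ vanishes on one arithmetic progression and is bounded away from zero off it. Off the progression, $\frac1n\log|p_n|$ converges uniformly on the disk. Along the progression, it eventually stays below that limit by a fixed positive amount.

Thus the potentials do not converge in $L^1_{\rm loc}$. The zeros remain in $\mathbb D$ by Section 3, so their counting measures do not converge. ∎
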